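\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumitem,booktabs,tikz}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks]{hyperref}

\newcommand{\R}{\mathbb R}
\newcommand{\cL}{\mathcal L}
\newcommand{\cS}{\mathcal S}
\newcommand{\e}{\varepsilon}
\newcommand{\cf}[1]{\text{\normalfont\texttt{[#1]}}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}
\setlist[enumerate]{label={\rm(\alph*)},itemsep=1pt}

\title[The twenty networks from one monotone function]{Shocks, instability, and the twenty networks\\ from one monotone function}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
In an exceptional direction, the KPZ fixed point has two Busemann solutions. Rassoul-Agha and Sweeney described the set where these solutions differ, related it to their shocks, and showed that the geodesics of the directed landscape with a given starting point and direction form one of twenty networks. We give a short proof of all four of their main theorems. The difference of the two solutions increases in space, decreases along one family of geodesics, and increases along the other. As a result, each network is encoded by a sorted word of at most three letters, and the instability graph is the union of the edges of the level sets of the difference. The networks are then shown to occur by using the connectedness of an interval.
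\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

A randomly forced Hamilton--Jacobi equation is expected to forget its initial data, so that each asymptotic velocity selects one eternal solution. This can fail at random exceptional velocities, and one then asks where the competing solutions differ. An inviscid equation also has shocks, where the characteristic of a single solution is not unique. For the KPZ fixed point, Rassoul-Agha and Sweeney \cite{RS} determined how these two kinds of non-uniqueness fit together. The purpose of this paper is to derive their results by a much shorter route.

\subsection{The KPZ fixed point and the directed landscape}
The directed landscape \cite{DOV} is a random continuous function $\cL(p;q)$ of two space-time points $p=(x,s)$ and $q=(y,t)$ with $s<t$. It satisfies the reverse triangle inequality, and a \emph{geodesic} is a path along which it is additive. The formula
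\[\mathfrak h(x,s)=\sup_y\{\cL(x,s;y,t)+\mathfrak h(y,t)\}\]
defines the KPZ fixed point \cite{MQR}, run backward in time. Its characteristics are geodesics.

\subsection{Instability in earlier work}
Instability was studied in lattice last-passage percolation in \cite{JRS}. For the landscape, Busani, Sepp\"al\"ainen, and Sorensen \cite{BSS}, building on \cite{RV}, constructed two eternal solutions for each direction and showed that they differ for a countable dense set of directions. Busani \cite{Bus} proved that these solutions account for all semi-infinite geodesics, and Bhatia \cite{Bha} developed the duality between geodesics and shock interfaces. Dauvergne \cite{Dau} classified the networks of finite geodesics. From this, Dauvergne and Pankratz \cite{DP} obtained the seven semi-infinite networks seen at a fixed time. The twenty networks seen at all times are due to \cite{RS}.

Bhattacharjee, Busani, and Sorensen \cite{BBS} constructed bi-infinite competition interfaces in exceptional directions. They showed that these pass through the ends of the intervals on which the two solutions differ by a constant, and that they enclose bubbles. These interfaces, which also appear in \cite{RS}, are our level curves $\lambda_h$ and $\rho_h$.

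\subsection{Our contributions}
The theorems below are those of \cite{RS}; the contribution is the proof. Let $D$ be the difference of the two solutions. There are three steps.
\begin{enumerate}[label={\rm(\arabic*)}]
\item As a geodesic leaves a point $p$, the function $D$ falls, stays constant, or rises. Recording this for each geodesic gives a sorted word, and the list of twenty networks is a count of such words (Section \ref{sec:config}).
\item If $D$ falls along no geodesic from $p$, then $p$ is a local minimum of $D$. This makes the edges of the level sets of $D$ continuous curves, and it lets one read the position of $p$ in the instability graph from its word (Section \ref{sec:graph}).
\item As the starting point slides along a shock interface, the position of a geodesic at a later time can change only by passing through a tie. This produces the rarer networks (Section \ref{sec:shocks}).
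\end{enumerate}
These steps replace the construction of interfaces from competition functions and the case-by-case analysis in \cite{RS}. We use no result of \cite{RS}, \cite{BBS}, or \cite{DP}. We also need neither the theory of competition interfaces nor the dimension of the instability set.

Several ideas have earlier sources. Comparing two solutions along a calibrated curve is standard in weak KAM theory \cite{Fat}. Difference profiles in the landscape were studied in \cite{BasGH,BatGH,GZ}. Lemma \ref{lem:interface} gives direct proofs of facts from \cite{RV,Bha,RS}. In Section \ref{sec:main}, we follow \cite{RS} in trapping geodesics between misordered interfaces and in using an interface to connect two unstable points.

\subsection{Notation}
A \emph{path} is a continuous real function $\gamma$ on a time interval. We write $\bar\gamma(t)=(\gamma(t),t)$ and identify $\gamma$ with the set of these points. The letter $\sigma$ denotes a sign, $-$ or $+$. Every statement has a mirror image, obtained by exchanging left with right and $-$ with $+$. We prove only one of the two.

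\section{Setting and main results}\label{sec:results}

\subsection{Infinite geodesics}
Let $W^{\theta\sigma}$, $\theta\in\R$, be the Busemann functions of \cite{BSS}. They are additive, so $W^{\theta\sigma}(p;q)=b^\sigma(p)-b^\sigma(q)$ with $b^\sigma(p)=W^{\theta\sigma}(p;0,0)$. We suppress $\theta$ from the notation and set
\[D=b^+-b^-.\]
The set $\Theta$ of \emph{exceptional directions} consists of those $\theta$ for which $D\not\equiv0$. A path is \emph{$\sigma$-calibrated} if
\begin{equation}\label{eq:cal}
\cL(p;q)=b^\sigma(p)-b^\sigma(q)
\end{equation}
for any two of its points, with $q$ the later one. It is \emph{doubly calibrated} if this holds for both signs.

A \emph{ray} is a geodesic $\gamma:[s,\infty)\to\R$ with $\gamma(t)/t\to\theta$. A \emph{$\sigma$-ray} is a $\sigma$-calibrated path on $[s,\infty)$. As recalled in Section \ref{sec:inputs}, the rays are exactly the $-$rays and the $+$rays.

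Two geodesics from $p$ have the same \emph{germ} if they agree on an initial time interval. The \emph{germs of $p$} are the germs of its rays. Label a germ $-$ if it belongs only to $-$rays, $+$ if it belongs only to $+$rays, and $0$ if it belongs to rays of both signs. We denote a \emph{configuration} by the word of these labels, read from left to right. The word stands for the planar network given by the following rules; see Figure \ref{fig}.
\begin{enumerate}[label={\rm(R\arabic*)}]
\item A germ belongs to at most one ray of each sign. Two rays of the same sign with different germs are disjoint after $p$ until they merge, and no three merge at one point. Parentheses mark the pair that merges first, when there is a choice.
\item If $\theta\notin\Theta$, the two signs have the same rays. If $\theta\in\Theta$, rays of opposite signs meet after $p$ only if both have $0$ germs. The rays with $0$ germs, if there are any, all merge and travel together for a positive time. They then split for good into a $-$ branch and a $+$ branch, at a point called the \emph{fork} of $p$. Any other ray joins the branch of its own sign strictly after the fork.
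\end{enumerate}

\begin{table}[ht]
\begin{tabular}{llll}
\toprule
Row&Direction&Configurations&Name\\
\midrule
1&$\theta\notin\Theta$&\cf{0}, \cf{00}, \cf{(00)0}, \cf{0(00)}&\\
2&$\theta\in\Theta$&\cf{0}, \cf{00}, \cf{(00)0}, \cf{0(00)}&last three: proper double shocks\\
3&$\theta\in\Theta$&\cf{-+}&proper non-shock (pns) point\\
4&$\theta\in\Theta$&\cf{--+}, \cf{-++}&single shocks\\
5&$\theta\in\Theta$&\cf{-0+}&snowbird shock\\
6&$\theta\in\Theta$&\cf{0+}, \cf{(0+)+}, \cf{0(++)}, \cf{00+}&$+$ hugging shocks\\
7&$\theta\in\Theta$&\cf{-0}, \cf{-(-0)}, \cf{(--)0}, \cf{-00}&$-$ hugging shocks\\
\bottomrule
\end{tabular}
\medskip
\caption{The twenty configurations, with their names from \cite{RS}. Rows 1--2 form the first row of the figure in \cite{RS}, rows 3--5 form the second, and rows 6 and 7 are the third and fourth.}\label{tab}
\end{table}

\begin{figure}[ht]
\begin{tikzpicture}[scale=.85]
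\foreach \s in {0,3,6,9}{
 \draw[very thick] (\s,0)--(\s,1);
 \draw[blue,->] (\s,1)--(\s-1,2.5);
 \draw[green!50!black,->] (\s,1)--(\s+1,2.5);}
\draw[blue] (0,0) to[bend left=25] (-.4,1.6);
\draw[blue] (3,0) to[bend left=10] (2.5,.9)--(2.5,1.75);
\draw[blue] (3,0) to[bend left=60] (2.5,.9);
\draw[blue] (6,0) to[bend left=20] (5.7,1.45);
\draw[blue] (6,0) to[bend left=35] (5.3,2.05);
\draw[blue] (9,0) to[bend left=25] (8.6,1.6);
\draw[green!50!black] (9,0) to[bend right=25] (9.4,1.6);
\node at (0,-.4){\cf{-0}};\node at (3,-.4){\cf{(--)0}};
\node at (6,-.4){\cf{-(-0)}};\node at (9,-.4){\cf{-0+}};
\end{tikzpicture}
\caption{Four configurations, with time running upward. The thick segment is doubly calibrated and ends at the fork.}\label{fig}
\end{figure}

The next four theorems are Theorems 2.1--2.4 of \cite{RS}. They hold on one event of probability one, for all directions simultaneously.

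\begin{thm}\label{thm:geo}\leavevmode
\begin{enumerate}
\item For every $\theta$, every point has exactly one of the twenty configurations in Table \ref{tab}.
\item If $\theta\notin\Theta$, each configuration in row 1 occurs on a dense subset of $\R^2$.
\item If $\theta\in\Theta$, each configuration in row 2 occurs on a dense subset of $\R^2$, and each of the twelve in rows 3--7 occurs at infinitely many points.
\end{enumerate}
\end{thm}

\subsection{Stability and instability}
Let $\theta\in\Theta$. A point is \emph{stable} if $D$ is constant on a neighborhood of it. The remaining points form the \emph{instability graph} $\cS$. The components of $\R^2\setminus\cS$ are called \emph{islands}. A point of $\cS$ that lies on the boundary of no island is \emph{dust}.

\begin{thm}\label{thm:graph}
Let $\theta\in\Theta$.
\begin{enumerate}
\item $\cS$ is closed and nowhere dense, and has no isolated points.
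\item There are countably infinitely many islands. They are bounded and have disjoint closures.
\item The boundary of an island consists of two paths, its left and right boundaries. They run from a unique earliest point, the \emph{bottom}, to a unique latest point, the \emph{tip}, and are strictly ordered in between.
\item Every neighborhood of a point of $\cS$ contains the closure of an island.
\item The dust contains uncountably many disjoint paths $\psi:\R\to\R$ with $\psi(t)/t\to\theta$ as $|t|\to\infty$.
\item On each horizontal line, the dust has no isolated points, is unbounded in both directions, and has uncountably many points in every open interval that meets $\cS$.
\item Each point of $\cS$ lies on a path $\psi:\R\to\R$ in $\cS$ with $\psi(t)/t\to\theta$ as $|t|\to\infty$.
\item Any two points of $\cS$ are joined by paths in $\cS$ to a common strictly earlier point and to a common strictly later point.
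\end{enumerate}
\end{thm}

\begin{thm}\label{thm:where}
Let $\theta\in\Theta$. The configurations in row 2 occur only at stable points. Those in rows 3--7 occur only on $\cS$, and each occurs on a dense subset of $\cS$.
\end{thm}

\subsection{Shocks}
A \emph{$\sigma$-shock} is a point with more than one $\sigma$-ray. A \emph{$\sigma$-interface from $(x,s)$} is a path $\tau:(-\infty,s]\to\R$ such that $\tau(s)=x$ and $\bar\tau(r)$ is a $\sigma$-shock for all $r<s$. A $-$interface $\tau^-$ and a $+$interface $\tau^+$ from $(x,s)$ are \emph{misordered} if $\tau^-<\tau^+$ on some interval $(s-\e,s)$.

\begin{thm}\label{thm:shocks}
Let $\theta\in\Theta$.
\begin{enumerate}
\item A stable point is either not a shock or a proper double shock. Proper double shocks are stable.
\item A point $(x,s)$ is a tip if and only if it has a misordered pair $\tau^\pm$ such that, during every interval $[r,s)$, $\tau^-$ visits a point that is not a $+$shock and $\tau^+$ visits a point that is not a $-$shock. Tips are pns points.
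\item The snowbird shocks are exactly the bottoms of islands. The rightmost $-$ray and the leftmost $+$ray from the bottom separate at the tip. Any misordered pair from the tip first meets again at the bottom.
\item The $-$ {\rm(}respectively $+${\rm)} hugging shocks are exactly the points of left {\rm(}respectively right{\rm)} boundaries other than tips and bottoms.
\item A dust point is a pns point or a single shock. Single shocks are dust, and a pns point is dust or a tip.
\item Each of \cf{-0}, \cf{(--)0}, and \cf{-00} is dense in the left boundary of each island. The points of that boundary with configuration \cf{-(-0)} are isolated and accumulate at the tip. The mirror statement holds for the right boundary.
\end{enumerate}
\end{thm}

\begin{rmk}
In \cite{RS}, part (b) is printed with $[r,s]$. The endpoint must be left out, as the proof there implicitly does. Otherwise the condition would hold at every non-shock point that has a misordered pair, and such points exist inside islands.
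\end{rmk}

\section{Properties of Busemann functions and geodesics}\label{sec:inputs}

We fix a realization for which the following known facts hold. From then on, the argument is deterministic. The first four facts hold for all $\theta$ and $\sigma$.
\begin{enumerate}[label={\rm(B\arabic*)}]
\item \cite[Theorem 5.1, Lemma 5.12(iv)]{BSS} The function $b^\sigma$ is continuous, and $\cL(p;q)\le b^\sigma(p)-b^\sigma(q)$ whenever $q$ is later than $p$. For each $t$, $b^\sigma(y,t)/y\to2\theta$ as $|y|\to\infty$.
\item \cite[Theorems 5.9 and 7.1]{BSS} Every point has a $\sigma$-ray. Each $\sigma$-ray is a ray, and any two $\sigma$-rays agree from some time on.
\item \cite[Theorem 5.1(iii), (5.6)]{BSS} If $\theta\in\Theta$, then for each $t$ the function $D(\cdot,t)$ is nondecreasing and tends to $\pm\infty$ at $\pm\infty$.
\item \cite[Theorem 2.5]{BSS}, \cite[Theorem 1.5]{Bus} Every ray is a $-$ray or a $+$ray.
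\end{enumerate}
The other six concern geodesics in general.
\begin{enumerate}[label={\rm(G\arabic*)}]
\item \cite[Lemma 13.2, Corollary 10.7]{DOV} Any two points at different times are joined by a geodesic. There is a constant $C$ with $|\cL(u)+(y-x)^2/(t-s)|\le C(1+\|u\|)^{1/2}$ for all $u=(x,s;y,t)$.
\item \cite[Proposition 3.5]{Dau} Let $\pi_k$ be geodesics whose endpoints converge to $(x,s)$ and $(y,t)$, with $s<t$. Along a subsequence, there is a geodesic $\pi$ between these points such that, on each compact subset of $(s,t)$, $\pi_k=\pi$ for all large $k$.
\item \cite[Lemma 3.3]{Dau}, \cite[Theorem 1]{Bha} Two interior points of a geodesic are joined by only one geodesic.
\item \cite[Section 1, theorem on networks]{Dau} The union of the geodesics from $p$ to $q$ is a finite graph whose vertices other than $p$ and $q$ have degree three.
\item \cite[Section 1.1, theorem on stars]{Dau} No point emits four geodesics that are pairwise disjoint after their start. The points that do not emit two such geodesics are dense. (Those that do have dimension at most $4$, in a metric for which open sets have dimension $5$.)
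\item \cite[Proposition 34]{Bha} There is no bi-infinite geodesic.
\end{enumerate}
The analysis in \cite{RS} starts from the same facts, except that (G2) and the second half of (G5) replace comparable statements quoted there from \cite{BatGH,BSS}.

By (B1) and the reverse triangle inequality, a concatenation of $\sigma$-calibrated paths is $\sigma$-calibrated. In particular, a $\sigma$-calibrated segment extends to a $\sigma$-ray. Also, a geodesic is $\sigma$-calibrated as soon as its endpoints satisfy \eqref{eq:cal}. The next three lemmas are routine, and are proved in Appendix \ref{app}.

\begin{lem}\label{lem:unique}
A point of a $\sigma$-calibrated path, other than its starting point, has exactly one $\sigma$-ray. Hence two $\sigma$-rays that meet, other than at a common starting point, agree from then on.
\end{lem}

\begin{lem}\label{lem:straight}
Given $t\in\R$ and $\e>0$, there is a $C$ such that every $\sigma$-ray $\gamma$ from a point $(x,t-T)$, $T>0$, satisfies
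\[(\gamma(t)-x-\theta T)^2\le T(\e|x|+\e T+C).\]
\end{lem}

\begin{lem}\label{lem:compact}\leavevmode
\begin{enumerate}
\item Let $\gamma_k$ be $\sigma$-rays from points $p_k\to(x,s)$. Along a subsequence, there is a $\sigma$-ray $\gamma$ from $(x,s)$ such that, for each $t>s$, $\gamma_k=\gamma$ on $[t,\infty)$ for all large $k$.
\item Given two paths on $(-\infty,s]$, the $\sigma$-rays that stay between them until time $s$ cannot have arbitrarily early starting times.
\end{enumerate}
\end{lem}

\section{Configurations of semi-infinite geodesics}\label{sec:config}

The whole paper rests on the following observation.

\begin{lem}\label{lem:mono}
The function $D$ is nonincreasing along a $-$calibrated path and nondecreasing along a $+$calibrated path. In either case, it is constant if and only if the path is doubly calibrated. If $\theta\in\Theta$, then $D\to\sigma\infty$ along every $\sigma$-ray, so each $-$ray is eventually strictly left of each $+$ray.
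\end{lem}

\begin{proof}
For $q$ later than $p$,
\[D(p)-D(q)=\bigl[b^+(p)-b^+(q)-\cL(p;q)\bigr]-\bigl[b^-(p)-b^-(q)-\cL(p;q)\bigr].\]
Both brackets are nonnegative, and a bracket vanishes exactly when \eqref{eq:cal} holds for its sign. This gives the first two claims. For the last, a $\sigma$-ray merges with $\sigma$-rays from points where $\sigma D$ is arbitrarily large, by (B2) and (B3). The eventual order follows because $D$ is nondecreasing in space.
\end{proof}

Thus \emph{the label of a germ of $p$ is the sign of $D-D(p)$ along it.} Along a ray with a $-$ or $+$ germ, this sign persists for all time.

\begin{prop}\label{prop:twenty}
Every point $p=(x,s)$ has one of the configurations in Table \ref{tab}.
\end{prop}

\begin{proof}
\emph{The word.} By (G3), two geodesics from $p$ with different germs are disjoint on some interval $(s,s+\e)$. So the germs are ordered from left to right, and by (G5) there are at most three. Since $D$ is nondecreasing in space, their labels are sorted in the order $-,0,+$. Since $p$ has rays of both signs, the labels are not all $-$ and not all $+$. This leaves thirteen words:
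\[\begin{gathered}
\cf{0},\ \cf{-0},\ \cf{-+},\ \cf{00},\ \cf{0+},\\
\cf{--0},\ \cf{--+},\ \cf{-00},\ \cf{-0+},\ \cf{-++},\ \cf{000},\ \cf{00+},\ \cf{0++}.
\end{gathered}\]

\emph{Rule \rm(R1).} This follows from Lemma \ref{lem:unique} and (B2), except for the absence of triple merges. Those are excluded by (G4), applied to $p$ and a later point of the common tail. If $\theta\notin\Theta$, all labels are $0$ and we obtain row 1. From now on, let $\theta\in\Theta$.

\emph{Rule \rm(R2).} If a $-$ray and a $+$ray from $p$ meet at $q\ne p$, then $D(q)\le D(p)\le D(q)$. So both are doubly calibrated up to $q$, and both have $0$ germs.

Let $\gamma^\pm$ be the two rays of a $0$ germ, and let $z$ be the last point of $\gamma^-$ at which $D=D(p)$. Up to $z$, the ray $\gamma^-$ is doubly calibrated, so $\gamma^+$ agrees with it. After $z$, we have $D<D(p)$ on $\gamma^-$, so $\gamma^-<\gamma^+$. A ray with a $-$ germ has $D<D(p)$ after its start, so it joins $\gamma^-$ strictly after $z$. The same holds for $+$ germs and $\gamma^+$.

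Let $\eta^\pm$ be the rays of a second $0$ germ, say to the right of the first. Then $\gamma^+$ starts left of $\eta^-$ and ends right of it, so they meet at some $q\ne p$. Both are doubly calibrated up to $q$, so all four rays pass through $q$, and $\eta^\pm=\gamma^\pm$ afterwards. Hence both germs give the same point $z$, and their rays merge no later than $z$.

Suppose they merge exactly at $z$. Let $t$ be the time of $z$, fix $T>t$, and put $J=[\gamma^-(T),\gamma^+(T)]$. For $y\in J$, a geodesic from $p$ to $(y,T)$ meets $\gamma^-$ or $\gamma^+$ during $[t,T]$, so it can be rerouted through $z$. Let $F$ be the set of $y\in J$ for which some geodesic from $p$ to $(y,T)$ leaves $z$ with the germ of $\gamma^-$. Let $F'$ be the set of those for which some such geodesic leaves $z$ with a different germ. These sets cover $J$, each contains an endpoint of $J$, and they are closed by (G2). So they share a point $y$. In the union of the geodesics from $p$ to $(y,T)$, the vertex $z$ has at least two incoming and two outgoing edges. This contradicts (G4), and (R2) is proved.

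\emph{The count.} A choice of merging order arises only when three rays have the same sign. In \cf{-00} and \cf{00+}, rule (R2) makes the two $0$ germs merge first. In \cf{000}, \cf{--0}, and \cf{0++}, the middle ray can merge first with either neighbor. This gives the $13+3=16$ configurations of rows 2--7.
\end{proof}

\section{The instability graph}\label{sec:graph}

Throughout this section, $\theta\in\Theta$. By (B3), for all $h$ and $t$ the set $\{x:D(x,t)=h\}$ is a nonempty compact interval. Denote it by $[\lambda_h(t),\rho_h(t)]$, and call $D(p)$ the \emph{level} of $p$.

\begin{lem}\label{lem:min}
Let $p=(x,s)$ have level $h$. If $p$ has a $-$ germ, then $x=\lambda_h(s)$. Otherwise, $D\ge h$ on a neighborhood of $p$, and so $x>\lambda_h(s)$.
\end{lem}

\begin{proof}
Let $\gamma$ be a ray from $p$ with a $-$ germ, and let $y<x$. A $+$ray from $(y,s)$ must cross $\gamma$ at some $q\neq p$. Hence $D(y,s)\le D(q)<h$.

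Now suppose that $p$ has no $-$ germ, but $D(p_k)<h$ for some $p_k\to p$. Apply Lemma \ref{lem:compact}(a) to $-$rays from the $p_k$. The limit has a $0$ germ, so it contains a point $q\ne p$ of level $h$. For some $k$, the $-$ray from $p_k$ passes through $q$. This gives $D(p_k)\ge h$, a contradiction.
\end{proof}

By this lemma and its mirror image, a point is stable if and only if all its germs are labeled $0$. Moreover,
\begin{equation}\label{eq:S}
\cS=\bigcup_{h\in\R}(\lambda_h\cup\rho_h).
\end{equation}

\begin{lem}\label{lem:curves}
The functions $\lambda_h$ and $\rho_h$ are continuous. Both $\lambda_h(t)/t$ and $\rho_h(t)/t$ tend to $\theta$ as $|t|\to\infty$.
\end{lem}

\begin{proof}
The set $\{(x,t):x<\lambda_h(t)\}=\{D<h\}$ is open. By Lemma \ref{lem:min}, the set $\{(x,t):x>\lambda_h(t)\}$ is the interior of $\{D\ge h\}$, so it is open too. Hence $\lambda_h$ is continuous.

A $-$ray from a point of $\{D<h\}$ stays left of $\lambda_h$, and a $+$ray from a point of $\{D>h\}$ stays right of $\rho_h$. This gives the limit as $t\to\infty$. If $D(x,-T)=h$ with $T>0$, then rays $\gamma^\pm$ from $(x,-T)$ satisfy $\gamma^-(0)\le\rho_h(0)$ and $\gamma^+(0)\ge\lambda_h(0)$. By Lemma \ref{lem:straight},
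\[|x+\theta T|\le|\lambda_h(0)|+|\rho_h(0)|+\sqrt{T(\e|x|+\e T+C)}.\]
Since $\e$ is arbitrary, $x/T\to-\theta$ as $T\to\infty$.
\end{proof}

It follows that the islands are the sets
\begin{equation}\label{eq:island}
I=\{(x,t):t_1<t<t_2,\ \lambda_h(t)<x<\rho_h(t)\},
\end{equation}
where $h\in\R$ and $(t_1,t_2)$ is a component of $\{t:\lambda_h(t)<\rho_h(t)\}$. When $t_2$ is finite, write $z_I=\bar\lambda_h(t_2)=\bar\rho_h(t_2)$ for the tip.

\begin{prop}\label{prop:islands}\leavevmode
\begin{enumerate}
\item For every island, $t_1$ and $t_2$ are finite, and $z_I$ has configuration \cf{-+}.
\item A point $p$ has a $0$ germ if and only if $p\in\overline I\setminus\{z_I\}$ for some island $I$. In that case $z_I$ is the fork of $p$, and the rays with $0$ germs lie in $I$ between $p$ and $z_I$.
\item Distinct islands have disjoint closures.
\end{enumerate}
\end{prop}

\begin{proof}
Let $p$ have level $h$, a $0$ germ, and fork $z$. Consider a doubly calibrated segment from $p$ to $z$. By Lemma \ref{lem:unique}, its interior points have configuration \cf{0}, and $z$ has configuration \cf{-+}. So the interior of the segment lies in one island $I$, of level $h$, while $\lambda_h=\rho_h$ at the time of $z$. Therefore $t_2<\infty$, $z=z_I$, and $p\in\overline I\setminus\{z_I\}$.

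This applies to every point $p$ of every island $I$. So every island has a tip, and
\[\cL(p;z_I)=b^-(p)-b^-(z_I)=b^+(p)-b^+(z_I)\qquad\text{for all }p\in I.\]
By continuity, the identity extends to $\overline I\setminus\{z_I\}$. Hence each point of this set has a $0$ germ, with fork $z_I$. Rays from $I$ stay between $\lambda_h$ and $\rho_h$ until time $t_2$, so $t_1>-\infty$ by Lemma \ref{lem:compact}(b).

Finally, a point $p\in\overline I$ determines $z_I$: it is the fork of $p$ if $p$ has a $0$ germ, and it is $p$ otherwise. In turn, $z_I$ determines $h$ and $t_2$, and hence $I$.
\end{proof}

Lemma \ref{lem:min} locates the letters $-$ and $+$, and Proposition \ref{prop:islands} locates the letter $0$. Together they give the following dictionary, in which the two boundaries are taken without the tip and the bottom.
\begin{equation}\label{eq:dict}
\begin{array}{lll}
\text{position}&\text{letters present}&\text{rows of Table \ref{tab}}\\\hline
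\text{inside an island}&0&2\\
\text{left boundary}&-,\ 0&7\\
\text{right boundary}&0,\ +&6\\
\text{bottom}&-,\ 0,\ +&5\\
\text{tip or dust}&-,\ +&3\text{ and }4
\end{array}
\end{equation}

Call a level $h$ \emph{regular} if no island has level $h$, that is, if $\lambda_h\equiv\rho_h$. Islands are disjoint open sets, so all but countably many levels are regular. Points of regular level are dust.

\begin{lem}\label{lem:dense}\leavevmode
\begin{enumerate}
\item Stable points are dense in $\R^2$.
\item An open horizontal interval that meets $\cS$ contains uncountably many points of regular level.
\item Every neighborhood of a point of $\cS$ contains the closure of an island.
\end{enumerate}
\end{lem}

\begin{proof}
Points with one germ have configuration \cf{0}, so (a) follows from (G5). By \eqref{eq:S}, $D$ is not constant on an interval as in (b). So it takes uncountably many values there, which proves (b).

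For (c), we may now assume that the point $p=(x,s)$ has a regular level $h$. Take stable points $p_k\to p$, in islands $I_k$ of levels $h_k$. Since $h_k\to h$ and $h_k\ne h$, no island is repeated infinitely often.

We claim that the duration of $I_k$ tends to $0$. If not, then along a subsequence the time span of $I_k$ contains an interval $[u_k,u_k+\e]$ that includes the time of $p_k$. Choose $q_k\in I_k$ at time $u_k$. For large $k$ these points lie between $\lambda_{h-1}$ and $\rho_{h+1}$, so we may assume that they converge, with $u_k\to u$. By Lemma \ref{lem:compact}(a), infinitely many of them have rays through one point at time $u+\e/2$. That point lies in infinitely many of the $I_k$, a contradiction.

For $\delta>0$, regularity gives $D(x-\delta,s)<h<D(x+\delta,s)$. For large $k$, we then have $D(x-\delta,t)<h_k<D(x+\delta,t)$ throughout the time span of $I_k$. Hence $\overline{I_k}$ shrinks to $p$.
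\end{proof}

\section{Shock interfaces}\label{sec:shocks}

In this section, $\theta$ is arbitrary. Let $\tau$ be a $\sigma$-interface from a point at time $s$. By Lemma \ref{lem:unique},
\begin{equation}\label{eq:avoid}
\text{a $\sigma$-ray started at time $r<s$ does not meet $\tau$ during $(r,s)$.}
\end{equation}
We call a $\sigma$-ray from $\bar\tau(r)$ a \emph{left ray} or a \emph{right ray} according to the side of $\tau$ on which it runs.

\begin{lem}\label{lem:interface}\leavevmode
\begin{enumerate}
\item There is a $\sigma$-interface from every point $(x,s)$.
\item If $\tau$ is such an interface and $r<s$, then $\bar\tau(r)$ has a left ray and a right ray.
\item Any two $\sigma$-interfaces meet at arbitrarily early times. If they meet at a $\sigma$-shock, they agree at all earlier times.
\item If $\theta\in\Theta$, an interface from a point of $\cS$ lies in $\cS$.
\end{enumerate}
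\end{lem}

\begin{proof}
(a) In the half-plane $\R\times(-\infty,s)$, let $A$ be the set of points that have a $\sigma$-ray with $\gamma(s)\le x$. Let $B$ be the set of those that have one with $\gamma(s)>x$. These sets cover the half-plane and are closed in it, by Lemma \ref{lem:compact}(a). Both meet each horizontal line, by Lemma \ref{lem:straight}. On such a line, no point of $B$ is strictly left of a point of $A$, by Lemma \ref{lem:unique}.

Hence $A=\{(y,r):y\le\tau(r)\}$ and $B=\{(y,r):y\ge\tau(r)\}$ for a function $\tau$. It is continuous because both sets are closed, and its graph $A\cap B$ consists of $\sigma$-shocks. For $\delta>0$ and $r$ close to $s$, Lemma \ref{lem:straight} gives $(x-\delta,r)\notin B$ and $(x+\delta,r)\notin A$. So $\tau(r)\to x$ as $r\uparrow s$.

(b) Apply Lemma \ref{lem:compact}(a) and \eqref{eq:avoid} to rays from $(y,r)$, with $y\to\tau(r)$ from either side.

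(c) A $\sigma$-ray started strictly between two interfaces stays between them until they meet or one of them ends. So the first claim follows from Lemma \ref{lem:compact}(b). If the interfaces differ at some time, then such a ray passes through their next meeting point. That point is therefore not a $\sigma$-shock, which gives the second claim.

(d) Suppose that $\bar\tau(r)$ lies in an island $I$, with $r<s$. A left and a right ray from this point have $0$ germs, so they merge strictly before $z_I$. They cannot merge before time $s$. So at time $s$ both are in $I$, and so is the point $\bar\tau(s)$ between them.
\end{proof}

Let $E$ be the set of times $r<s$ at which $\bar\tau(r)$ has two left rays. Let $E_T$ be the set of $r\in E$ such that $r<T$ and the two left rays have not merged by time $T$.

\begin{lem}\label{lem:tie}\leavevmode
\begin{enumerate}
\item Let $r_0<r_1<\min(s,T)$, and let $\gamma_i$ be a left ray from $\bar\tau(r_i)$, with $\gamma_0(T)<\gamma_1(T)$. Then for some $r\in[r_0,r_1]$, the point $\bar\tau(r)$ has left rays $\gamma,\gamma'$ with $\gamma(T)<\gamma_1(T)\le\gamma'(T)$.
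\item For $T\le s$, the set $E_T$ has no accumulation point in $(-\infty,T)$.
\item Each of the following holds for a dense set of times $r<s$. The point $\bar\tau(r)$ has exactly two $\sigma$-rays; it has two left rays, and they merge first; it has two right rays, and they merge first.
\end{enumerate}
\end{lem}

\begin{proof}
(a) Consider the times in $[r_0,r_1]$ that have a left ray with $\gamma(T)<\gamma_1(T)$, and those that have one with $\gamma(T)\ge\gamma_1(T)$. These two sets are nonempty and cover the interval. They are closed by Lemma \ref{lem:compact}(a), so they intersect.

(b) Write $\gamma_r$ for the leftmost $\sigma$-ray from $\bar\tau(r)$. If $r<r'<s$, every left ray from $\bar\tau(r)$ passes left of $\bar\tau(r')$, and so it stays weakly left of $\gamma_{r'}$. Hence $r\mapsto\gamma_r(T)$ is strictly increasing on $E_T$. If $r_k\to r<T$, however, Lemma \ref{lem:compact}(a) makes $\gamma_{r_k}(T)$ constant along a subsequence.

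(c) The set $E$ is the union of the $E_T$ over rational $T<s$, so it is countable by (b). The same holds for its mirror image. At all other times there are exactly two $\sigma$-rays.

Next, fix $r_0<T<s$. By Lemma \ref{lem:straight}, $\gamma_{r_1}(T)\to\tau(T)>\gamma_{r_0}(T)$ as $r_1\uparrow T$. So (a) gives a point of $E$ in $[r_0,T)$. Thus $E$ is dense, and by (b) so is $E\setminus E_s$. At a time in $E\setminus E_s$, the two left rays merge by time $s$, while the right ray does not meet them before time $s$. Since there are no triple merges, the left rays merge first.
\end{proof}

\section{Proofs of the main theorems}\label{sec:main}

\begin{proof}[Proof of Theorem \ref{thm:graph}]
The set $\cS$ is closed by definition. The rest of (a), and parts (d) and (g), follow from \eqref{eq:S} and Lemmas \ref{lem:curves} and \ref{lem:dense}. Parts (b) and (c) follow from \eqref{eq:island} and Proposition \ref{prop:islands}. There are infinitely many islands because each is bounded and their union is dense. The curves $\lambda_h$ with $h$ regular give (e). Part (f) follows from Lemma \ref{lem:dense}(b) and from the fact that the regular levels are unbounded in both directions.

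For (h), let $p,p'\in\cS$. By Lemma \ref{lem:interface}, $+$interfaces from $p$ and $p'$ lie in $\cS$ and meet at an earlier point.

To find a later point, take level curves $\psi\ni p$ and $\psi'\ni p'$ from \eqref{eq:S}, and a time $t_0$ later than both points. If the curves meet during $[t_0,\infty)$, we are done. Otherwise, say $\psi<\psi'$ there. Let $\gamma$ be a $+$ray from $\bar\psi(t_0)$. Since $D\to\infty$ along $\gamma$, we have $\gamma(T)>\psi'(T)$ for some $T>t_0$. A $+$interface $\tau$ from $\bar\psi'(T)$ lies in $\cS$, and it stays left of $\gamma$ by \eqref{eq:avoid}. Thus $\tau(t_0)\le\psi(t_0)$ and $\tau(T)>\psi(T)$, so $\tau$ meets $\psi$ during $[t_0,T]$. The point $\bar\psi'(T)$ is reached from $p'$ along $\psi'$, and from $p$ along $\psi$ and then $\tau$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:shocks}]
Parts (a), (d), and (e), the last claim of (b), and the first two claims of (c) can be read from \eqref{eq:dict} and Proposition \ref{prop:islands}.

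\emph{Part \rm(f).} Let $I$ be as in \eqref{eq:island}. By \eqref{eq:dict}, $\bar\lambda_h(r)$ is a $-$shock for $r\in[t_1,t_2)$. Continuing below the bottom by Lemma \ref{lem:interface}(a), we extend the left boundary to a $-$interface $\tau$ from $z_I$. We have $D<h$ exactly to the left of $\lambda_h$. So for $r\in(t_1,t_2)$, the left rays are those with $-$ germs and the right rays are those with $0$ germs. The three cases of Lemma \ref{lem:tie}(c) are therefore \cf{-0}, \cf{(--)0}, and \cf{-00}, and each is dense. The times with configuration \cf{-(-0)} lie in $E_{t_2}$, so they are isolated by Lemma \ref{lem:tie}(b).

To see that these times accumulate at $t_2$, fix $r_0\in(t_1,t_2)$ and a left ray $\gamma_0$ from $\bar\tau(r_0)$. Let $\eta$ be the unique $-$ray from $z_I$. Since $D<h$ along $\gamma_0$ after its start, $\gamma_0(T)<\eta(T)$ for some $T>t_2$. By Lemma \ref{lem:compact}(a), there is an $r_1\in(r_0,t_2)$ with a left ray $\gamma_1$ such that $\gamma_1(T)=\eta(T)$. Lemma \ref{lem:tie}(a) gives $r\in[r_0,r_1]$ with left rays satisfying $\gamma(T)<\eta(T)\le\gamma'(T)$. The right ray from $\bar\tau(r)$ follows $\eta$ after the tip and lies weakly right of $\gamma'$. So by time $T$, the ray $\gamma'$ has merged with the right ray but not with $\gamma$. This is the configuration \cf{-(-0)}.

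\emph{Part \rm(b).} At a tip, the two extended boundaries form a misordered pair. By (f), they contain points with configurations \cf{-0} and \cf{0+}, respectively, arbitrarily close to the tip. This gives one direction.

Conversely, let $\tau^\pm$ be any misordered pair from $p=(x,s)$, and let $V$ be the region strictly between them during $(s-\e,s)$. By \eqref{eq:avoid}, rays $\gamma^\pm$ from $q\in V$ satisfy $\gamma^-(s)\ge x\ge\gamma^+(s)$. Hence
\[D(q)\ge D(\bar\gamma^-(s))\ge D(p)\ge D(\bar\gamma^+(s))\ge D(q).\]
So $D$ is constant on $V$, and $V$ lies in an island $I$ with $p\in\overline I$. Moreover, $\gamma^-$ is doubly calibrated up to time $s$. It therefore avoids both interfaces and passes through $p$. By Lemma \ref{lem:unique}, $p$ is not a shock of either sign, so $p\in I$ or $p=z_I$ by \eqref{eq:dict}. If $p\in I$, every shock near $p$ is a shock of both signs, and the condition in (b) fails. Thus the condition forces $p=z_I$.

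\emph{The last claim of \rm(c).} Let $p$ be a tip in the previous paragraph. Then $p=z_I$, since islands have disjoint closures. The interfaces $\tau^\pm$ lie in $\cS$ and bound $V\subset I$. So just below $p$ they are the left and right boundaries of $I$. By Lemma \ref{lem:interface}(c), they follow these boundaries down to the bottom.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:where}]
The locations are given by \eqref{eq:dict}. By Theorem \ref{thm:shocks}, the closure of each island carries all ten configurations in rows 3, 5, 6, and 7. So these are dense in $\cS$ by Lemma \ref{lem:dense}(c).

For row 4, let $p=(x,s)$ have a regular level, and let $\tau$ be a $-$interface from $p$. On $[s-\e,s)$, the function $D(\bar\tau(\cdot))$ either equals $D(p)$ identically or takes uncountably many values. In both cases it takes a regular value. The corresponding point is dust and is a $-$shock, so its configuration is \cf{--+}. Points of regular level are dense in $\cS$, and hence so are \cf{--+} and its mirror image.
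\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:geo}]
Part (a) is Proposition \ref{prop:twenty}. Let $U=\R^2$ if $\theta\notin\Theta$, and $U=\R^2\setminus\cS$ otherwise. This set is open and dense. Its points have only $0$ germs, so their configurations are determined by their $-$rays. The configuration \cf{0} is dense by (G5). A $-$interface from a point of $U$ begins in $U$, and by Lemma \ref{lem:tie}(c) it carries \cf{00}, \cf{(00)0}, and \cf{0(00)} arbitrarily close to that point. This proves (b) and the first half of (c). The second half follows from Theorem \ref{thm:where}, since $\cS$ contains a curve.
\end{proof}

\appendix
\section{Proofs of auxiliary results}\label{app}

\begin{proof}[Proof of Lemma \ref{lem:unique}]
Let $q$ be the point. Two $\sigma$-rays from $q$ have a common tail by (B2). Precede each by the given path up to $q$. Then $q$ and any point of the tail are interior points of a geodesic, so the two rays agree by (G3).
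\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:straight}]
By (G1) and (B1),
\[\cL(x,t-T;y,t)+b^\sigma(y,t)=2\theta x+\theta^2T-\frac{(y-x-\theta T)^2}{T}+e,\]
where, for each $\delta>0$, $|e|\le\delta(|x|+|y|+T)+C_\delta$ uniformly in $x$, $y$, and $T$. By (B1) and \eqref{eq:cal}, the left side is maximal at $y=\gamma(t)$. Compare this with $y=x+\theta T$, and write $\Delta=\gamma(t)-x-\theta T$. We get
\[\Delta^2/T\le\delta\bigl(4|x|+|\Delta|+2(1+|\theta|)T\bigr)+2C_\delta.\]
Now use $\delta|\Delta|\le\Delta^2/(2T)+\delta^2T/2$ and take $\delta$ small.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:compact}]
(a) By Lemma \ref{lem:straight}, we may assume that $\gamma_k(s+1)$ converges. Let $\pi$ be the limiting geodesic on $[s,s+1]$ given by (G2). Its endpoints satisfy \eqref{eq:cal} by continuity, so it extends to a $\sigma$-ray $\gamma$. For $t\in(s,s+1)$ and large $k$, we have $\gamma_k(t)=\gamma(t)$, and Lemma \ref{lem:unique} applies.

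(b) Suppose there are such rays with starting times tending to $-\infty$. Apply (a) to their restrictions to $[s-m,\infty)$, for $m=1,2,\dots$, and pass to a diagonal subsequence. On each half-line $[t,\infty)$, this subsequence is eventually constant. Its limit is a bi-infinite geodesic, contrary to (G6).
\end{proof}

\end{document}
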